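\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\nset}[1]{\underline{#1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CompactModuli}{\overline{\mathcal{M}}}
\DeclareMathOperator{\RG}{RG}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the volume recursion]{An elementary proof
of the recursion for symplectic volumes of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the recursion of Bennett,
Cochran, Safnuk and Woskoff for the symplectic volumes of ribbon graph
complexes. One determinant identity evaluates the symplectic measure in
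terms of edge lengths. The recursion then comes from cutting a graph at a
point of its first boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich's proof \cite{Kon} of the Witten conjecture \cite{Wit} starts
from an explicit 2-form $\Omega$ on the space $\RG_{g,n}(L)$ of metric
ribbon graphs of genus $g$ with perimeters $L=(L_1,\dots,L_n)$. He showed
that it represents the class $\frac12\sum L_k^2\psi_k$ on
$\CompactModuli_{g,n}$, so that its symplectic volume $\Vol_{g,n}(L)$ is a
generating function for $\psi$-class intersection numbers. Bennett,
Cochran, Safnuk and Woskoff \cite{BCSW} proved the following result about
these volumes. We write $\nset{n}=\{1,\dots,n\}$ and
$L_{\mathcal I}=(L_k)_{k\in\mathcal I}$, and we set $\Vol_{g,n}=0$ if
$g<0$ or $2g-2+n\le 0$.

\begin{theorem}\label{thm:main}
We have $\Vol_{0,3}=1$ and $\Vol_{1,1}(L)=L^2/48$. If $2g-2+n\ge2$, then
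for every $L\in\RR_+^n$
\begin{equation}\label{eq:main}
\begin{split}
L_1&\Vol_{g,n}(L)\\
&=\sum_{j=2}^n\int_{\abs{L_1-L_j}}^{L_1+L_j}\frac x2(L_1+L_j-x)
   \Vol_{g,n-1}(x,L_{\nset n\setminus\{1,j\}})\,dx\\
&\quad+\sum_{j=2}^n\int_0^{\abs{L_1-L_j}}x f(x,L_1,L_j)
   \Vol_{g,n-1}(x,L_{\nset n\setminus\{1,j\}})\,dx\\
&\quad+\iint\limits_{\substack{x,y>0\\ x+y<L_1}}\frac{xy}2(L_1-x-y)
   \biggl[\Vol_{g-1,n+1}(x,y,L_{\nset n\setminus1})\\
&\qquad\qquad+\sum_{\substack{g_1+g_2=g\\
   \mathcal I\sqcup\mathcal J=\nset n\setminus1}}
   \Vol_{g_1,\abs{\mathcal I}+1}(x,L_{\mathcal I})
   \Vol_{g_2,\abs{\mathcal J}+1}(y,L_{\mathcal J})\biggr]dx\,dy,
\end{split}
\end{equation}
where $f(x,L_1,L_j)$ equals $L_1-x$ if $L_1>L_j$, and $L_1$ otherwise.
\end{theorem}

It is shown in \cite{BCSW} that the coefficients of \eqref{eq:main} give
the DVV formula \cite{DVV}, and that its Laplace transform is the
Eynard--Orantin recursion \cite{EO} for the Airy curve.

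Our purpose is to prove Theorem~\ref{thm:main} using only determinants and
elementary integration. The main observation is that the matrix of $\Omega$
comes from a Cayley transform of the permutation that moves half-edges
along the boundaries. This gives, in a few lines, the formula
\[
  \rho^2=\det(1+\gamma_0)
\]
for the density $\rho$ of the symplectic measure in edge-length
coordinates, where $\gamma_0$ rotates the half-edges about the vertices.
Each trivalent vertex therefore contributes a factor $\sqrt2$ to $\rho$. We
give univalent vertices the same weight and cut a graph at a point of its
first boundary. Every term of \eqref{eq:main} then comes from a linear
change of variables.

Several proofs of the theorem are known. The original one applies
symplectic reduction and the Duistermaat--Heckman theorem to locally
defined torus actions. Andersen, Borot, Charbonnier, Giacchetto, Lewa\'nski
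and Wheeler \cite{ABCGLW} carry out Mirzakhani's argument \cite{Mir} on the
combinatorial Teichm\"uller space, after constructing Fenchel--Nielsen
coordinates there and proving that they are Darboux. The route closest to
ours has three steps. One proves Norbury's recursion \cite{Nor} for lattice
points by edge removal, as do Chapman, Mulase and Safnuk \cite{CMS}. One
passes to Euclidean volumes by a limit of Riemann sums (see \cite{CMS}, and
\cite{CGGO} for a recent refinement). Finally one invokes the value of
$\rho$, which Kontsevich obtained by homological algebra in
\cite[Appendix~C]{Kon}. (The derivation of that constant in \cite{CMS} is
not available for this purpose, because it uses Theorem~\ref{thm:main}.)
The proof below needs no group actions, Teichm\"uller space, lattice
counts or homological algebra, and it quotes none of these results.

Some of its ideas are borrowed. Decomposing a graph at a marked edge is
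Tutte's method \cite{Tut}. Our marked point plays the role of the partition
of unity in \cite{BCSW} and of the cilium in \cite{CMS}. Univalent vertices
are used in the Tutte equations of Belliard, Charbonnier, Eynard and
Garcia-Failde \cite{BCEG}. The value of $\rho$, and the link between odd
valence and the non-degeneracy of $\Omega$, are due to Kontsevich. What we
believe to be new is the determinant proof of Lemma~\ref{lem:density},
although its manipulation of operators on half-edges is in the spirit of
Bass's proof of the Ihara formula \cite{Bass}.

Section~\ref{sect:Background} recalls the definition of the volumes.
Section~\ref{sect:Local} computes the symplectic measure on a cell and
introduces two operations on graphs. Section~\ref{sect:Recursion} proves
the recursion and evaluates the two initial volumes.

\section{Background}\label{sect:Background}

\subsection{Ribbon graph complexes}

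A \emph{ribbon graph} $G$ is a finite set $H$ of half-edges with a
permutation $\gamma_0$, whose cycles are the vertices, and a
fixed-point-free involution $\gamma_1$, whose cycles are the edges. The
cycles of $\gamma_2=\gamma_0^{-1}\gamma_1$ are the \emph{boundaries}, and
they are labeled by $\nset n$. We picture a half-edge as one of the two
\emph{sides} of its edge, directed along the boundary that contains it.
Graphs are connected unless we say otherwise, so the group $\Aut G$ of
label-preserving automorphisms acts freely on $H$. If $G$ has $V$ vertices
and $E$ edges, its \emph{type} $(g,n)$ is given by $V-E+n=2-2g$. The type
is \emph{stable} if $2g-2+n>0$. Putting $d=3g-3+n$, a trivalent graph has
\[
  V=2(2g-2+n),\qquad E=2d+n .
\]

A \emph{metric} $\ell\in\RR_+^E$ assigns a positive length to each edge.
Write $\ell_h$ for the length of the edge with side $h$. The
\emph{perimeter} $p_k$ is the sum of $\ell_h$ over the sides of boundary
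$k$. The complex $\RG_{g,n}(L)$ is the union of the cells $P_G(L)/\Aut G$,
where
\[
  P_G(L)=\{\ell\in\RR_+^E : p(\ell)=L\}
\]
and $G$ runs over the graphs of type $(g,n)$ with all valences at least 3.

In a linear combination $\sum c_kp_k$, an edge with sides on boundaries $i$
and $j$ has coefficient $c_i+c_j$. Suppose that the three edges at a
trivalent vertex (a loop being listed twice) have coefficients
$w_1,w_2,w_3$, and that boundary $k$ passes through the corner between the
first two. Then
\begin{equation}\label{eq:corner}
  c_k=\tfrac12(w_1+w_2-w_3).
\end{equation}
In a relation $\sum c_kp_k=0$, the $c_k$ change sign across every edge, so
any one of them determines the others. Thus $p$ has rank at least $n-1$,
and by \eqref{eq:corner} it has rank $n$ if some vertex is trivalent.

\subsection{Symplectic volumes}

List the sides of boundary $k$ in cyclic order as $h^k_1,\dots,h^k_{m_k}$.
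Kontsevich's form is
\[
  \Omega=\frac12\sum_{k=1}^n\sum_{i<j}d\ell_{h^k_i}\wedge d\ell_{h^k_j}.
\]
Moving $h_1^k$ to the end of its list adds $dp_k\wedge d\ell_{h_1^k}$ to
$\Omega$, so the restriction to $P_G(L)$ is independent of the choices. As
in \cite{BCSW}, the symplectic volume is
\begin{equation}\label{eq:volume}
  \Vol_{g,n}(L)=\sum_G\frac1{\abs{\Aut G}}\int_{P_G(L)}
  \frac{\abs{\Omega^d}}{d!},
\end{equation}
where the sum is over the cells of dimension $2d$.

Except in type $(0,3)$, only trivalent graphs occur in \eqref{eq:volume}.
Indeed, any other graph has $E\le 2d+n-1$, so it can occur only if
$E=2d+n-1$ and $p$ has rank $n-1$. The first condition says that one vertex
is 4-valent and the others are trivalent, and the second that there are no
others. The type is then $(0,3)$ or $(1,1)$, and in type $(1,1)$ the rank
is $n$.

\section{Local Structure}\label{sect:Local}

Fix a trivalent graph $G$ of type $(g,n)$. Since $p$ has rank $n$, we can
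choose $2d$ of the edge lengths, $\xi=(\xi_1,\dots,\xi_{2d})$, so that
$(\xi,p)$ is a linear coordinate system on $\RR^E$. Define the constant
$\rho\ge0$ by
\[
  \frac{\Omega^d}{d!}\wedge dp_1\wedge\dots\wedge dp_n
  =\pm\rho\bigwedge_{e}d\ell_e .
\]

\begin{lemma}\label{lem:density}
$\rho=2^{V/2}$.
\end{lemma}

\begin{proof}
Let $D(\lambda)$ be the determinant, in the coordinates $\ell$, of the
bilinear form
\begin{equation}\label{eq:form}
  \Omega+\frac\lambda2\sum_k dp_k\otimes dp_k
  =\frac12\sum_k\sum_{i,j}\bigl(\lambda+\operatorname{sgn}(j-i)\bigr)\,
   d\ell_{h^k_i}\otimes d\ell_{h^k_j}.
\end{equation}
In the coordinates $(\xi,p)$, the parameter $\lambda$ occurs only in the
last $n$ diagonal entries of the matrix. Let $A$ be the upper left
$2d\times2d$ block and let $\delta=\det\partial(\xi,p)/\partial\ell$. Then
$\rho^2=(\delta\Pf A)^2=\delta^2\det A$, and therefore
\begin{equation}\label{eq:leading}
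  D(\lambda)=\rho^2(\lambda/2)^n+O(\lambda^{n-1})
  \qquad(\lambda\to\infty).
\end{equation}

Now put $\lambda=(1+q)/(1-q)$ with $0<q<1$. Let $S$ be the block diagonal
$H\times H$ matrix whose block for a boundary with $m$ sides has entries
$S_{i,i+1}=1$ for $i<m$, $S_{m,1}=q$, and zeros elsewhere. On this block
$S^m=q$ and $\det(1-S)=1-q$. The $(i,j)$ entry of
\[
  (1-S)^{-1}=\frac{1+S+\dots+S^{m-1}}{1-q}
\]
is $1/(1-q)$ for $j\ge i$ and $q/(1-q)$ for $j<i$. Hence the Cayley
transform
\[
  C=(1+S)(1-S)^{-1}=2(1-S)^{-1}-1
\]
has entries $\lambda+\operatorname{sgn}(j-i)$ on each block.

Let $J$ be the permutation matrix of $\gamma_1$, and let $\Pi=(1+J)/2$. This
is an orthogonal projection of $\RR^H$, and the vectors
$(h+\gamma_1h)/\sqrt2$, one for each edge, form an orthonormal basis of its
image. In this basis, the restriction of $\Pi C$ to the image of $\Pi$ has
the same matrix as the form \eqref{eq:form}. The operator $\Pi C+1-\Pi$ is
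block triangular, with this restriction and an identity matrix on the
diagonal, so its determinant is $D(\lambda)$. But
\[
  (\Pi C+1-\Pi)(1-S)=\Pi(1+S)+(1-\Pi)(1-S)=1+JS,
\]
and taking determinants gives
\[
  (1-q)^nD(\lambda)=\det(1+JS).
\]
Let $q\to1$. By \eqref{eq:leading} the left side tends to $\rho^2$. The
matrix $JS$ tends to the permutation matrix of
$\gamma_2\gamma_1=\gamma_0^{-1}$, which consists of $V$ cycles of length 3.
Each cycle contributes a factor 2 to the right side, so $\rho^2=2^V$.
\end{proof}

The next lemma is needed only to pass from almost every $L$ to every $L$.

\begin{lemma}\label{lem:continuity}
If $2g-2+n\ge2$, then $\Vol_{g,n}$ is continuous on $\RR_+^n$ and bounded
on bounded subsets.
\end{lemma}

\begin{proof}
The term of $G$ in \eqref{eq:volume} is a constant times the Lebesgue
measure of
\[
  \{\xi:\ell_e(\xi,L)>0\text{ for all }e\}\subset[0,\max_kL_k]^{2d}.
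\]
This gives the bound. By dominated convergence it also gives continuity at
$L$, unless one of the affine functions $\ell_e(\,\cdot\,,L)$ is
identically zero. In that case $\ell_e=\sum c_kp_k$ with $\sum c_kL_k=0$,
so some $c_k$ is negative. By \eqref{eq:corner}, the values of $c$ at the
three corners of a vertex are $(0,0,0)$, $(\frac12,\frac12,-\frac12)$ or
$(1,0,0)$, according as $e$ has zero, one or two ends there. Thus $e$ is
not a loop, and $c$ is nonzero at every corner of its two endpoints.
Adjacent vertices share a boundary, so every neighbor of an endpoint of $e$
is again an endpoint of $e$. Hence $V=2$, whereas $V=2(2g-2+n)\ge4$.
\end{proof}

From now on all vertices have valence 1 or 3. The univalent ones are called
\emph{leaves}, and they are labeled, so a graph with a leaf has no
nontrivial automorphism. We define a measure $\mu$ on isomorphism classes of
metric graphs by giving the metrics on each $G$ the measure
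\[
  d\mu=\frac{2^{V/2}}{\abs{\Aut G}}\prod_ed\ell_e ,
\]
where $V$ counts the leaves too. For a graph with two components, each
containing a leaf, the same formula gives the product measure. By the
\emph{distribution} of some functions on a measure space we mean the
push-forward of the measure under them. Lemma~\ref{lem:density} and
Fubini's theorem say that the perimeters of trivalent graphs of type
$(g,n)$ have distribution
\begin{equation}\label{eq:distribution}
  \Vol_{g,n}(L)\,dL .
\end{equation}

A \emph{pointed} graph is a metric graph with a point in the interior of
one side $h$. Pointed graphs carry the measure $d\mu\,ds$, where $s$ is arc
length along the boundary. We use two operations on them, shown in
Figure~\ref{fig:moves}.

\begin{figure}[ht]
\begin{tikzpicture}
  \draw[thick] (-1.1,0)--(1.1,0);
  \fill (0,0.07) circle (1.5pt);
  \draw[gray,->] (-1,0.22)--node[above,black]{$h$}(-0.3,0.22);
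  \draw[->] (-1.6,0)--node[above]{graft}(-2.7,0);
  \draw[->] (1.6,0)--node[above]{cut}(2.7,0);
  \begin{scope}[xshift=-4.3cm]
    \draw[thick] (-1.1,0)--(1.1,0);
    \draw[thick] (0,0)--node[right]{$u/2$}(0,0.9);
    \fill (0,0) circle (2pt);
    \draw[fill=white] (0,0.9) circle (2pt);
  \end{scope}
  \begin{scope}[xshift=4.3cm]
    \draw[thick] (-1.1,0)--(-0.2,0) (0.2,0)--(1.1,0);
    \draw[fill=white] (-0.2,0) circle (2pt) node[above=2pt]{$a$};
    \draw[fill=white] (0.2,0) circle (2pt) node[above=2pt]{$b$};
  \end{scope}
\end{tikzpicture}
\caption{Grafting and cutting at a point of the side $h$.}
\label{fig:moves}
\end{figure}

\emph{Grafting} attaches at the point, on the side $h$, an edge of length
$u/2>0$ that ends in a new leaf. It preserves the type and adds $u$ to the
perimeter of the pointed boundary. Its inverse is \emph{pruning}: delete
the leaf and its edge, and replace the resulting bivalent vertex by the
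point. A leaf can be pruned unless its neighbor is a leaf or carries a
loop. The graph is then the \emph{segment}, of type $(0,1)$, or the
\emph{lollipop}, of type $(0,2)$. In stable type, therefore, any leaf can be
pruned.

\emph{Cutting} severs the edge at the point. It creates two leaves $a$ and
$b$, named so that the side $h$ runs into $a$ and resumes from $b$. Its
inverse joins $a$ to $b$, which is possible unless they are the two ends of
one edge.

\begin{lemma}\label{lem:moves}
Grafting carries $d\mu\,ds\,du$ to $d\mu$, and cutting carries $d\mu\,ds$
to $\frac12d\mu$.
\end{lemma}

\begin{proof}
Since $\Aut G$ acts freely on $H$, each isomorphism class of pairs $(G,h)$
arises from $\abs{\Aut G}$ sides of $G$. On this class $d\mu\,ds$ is
therefore $2^{V/2}\prod d\ell_e\,ds$, with $0<s<\ell_h$. Both operations
replace $(\ell_h,s)$ by the two edge lengths $(s,\ell_h-s)$, which
preserves Lebesgue measure. Both produce a graph with trivial automorphism
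group and two more vertices, so the weight $2^{V/2}$ doubles. For grafting,
this factor is absorbed by the new edge, as $2\,d(u/2)=du$.
\end{proof}

In particular, grafting a leaf anywhere on a boundary of perimeter $x$
multiplies a distribution by $x\,du$, and the new perimeter is $x+u$.

\section{Recursion formula}\label{sect:Recursion}

Let $2g-2+n\ge2$, and consider the trivalent graphs of type $(g,n)$ pointed
on boundary 1. By \eqref{eq:distribution} their perimeters have
distribution $L_1\Vol_{g,n}(L)\,dL$. We compute this distribution a second
time by cutting at the point.

If the other side of the cut edge lies on a boundary $j\ne1$, then
boundaries 1 and $j$ merge into a single boundary through both leaves.
Otherwise boundary 1 splits into two boundaries of total length $L_1$, one
through each leaf, and the graph may fall into two components. A component
with one leaf is not a tree, so its type is not $(0,1)$. If its type is
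$(0,2)$, then $V=E$ and $2E=3V-2$, so $V=2$ and it is the lollipop. Two
lollipops would give $(g,n)=(0,3)$. Since cutting raises $V-E$ by one, the
cut graph is one of the following.
\begin{enumerate}
\item A graph of type $(g,n-1)$ with both leaves on one boundary, together
  with an index $j\neq1$. The arc from $b$ to $a$ has length $L_1$, and the
  arc from $a$ to $b$ has length $L_j$.
\item A graph of type $(g-1,n+1)$ with the leaves on different boundaries.
\item Two graphs, containing $a$ and $b$ respectively, of stable types
  $(g_1,\abs{\mathcal I}+1)$ and $(g_2,\abs{\mathcal J}+1)$, where
  $g_1+g_2=g$ and $\mathcal I\sqcup\mathcal J=\nset n\setminus1$.
\item A lollipop whose loop encloses a boundary $j\ne1$, and a graph of
  type $(g,n-1)$ containing the other leaf.
\end{enumerate}
In each case the boundaries without leaves keep their labels. Conversely,
joining $a$ to $b$ in any member of this list gives a trivalent graph of
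type $(g,n)$ pointed on boundary 1, so each member occurs exactly once.

The types $(g,n-1)$ and $(g-1,n+1)$ are stable. Apart from the lollipop,
every graph in the list is thus obtained in a unique way from a trivalent
graph by grafting, first $a$ and then $b$. We now apply
\eqref{eq:distribution} and Lemma~\ref{lem:moves}, omitting the
differentials $dL_k$ of the unaffected boundaries and writing
$r_+=\max(r,0)$.

In case (1), graft $a$ on a boundary of perimeter $x$, which becomes $x+u$.
Then graft $b$, with an edge of length $t$, at distance $s\in(0,x+u)$ from
$a$ along the new boundary. (Its foot may lie on the edge just added.)
Including the factor $\frac12$ for cutting, these parameters have
distribution
\[
  \tfrac12\,x\Vol_{g,n-1}(x,L_{\nset n\setminus\{1,j\}})\,
  dx\,du\,ds\,d(2t),
\]
and
\[
  L_1=x+u-s+t,\qquad L_j=s+t .
\]
The substitution $(u,s)\mapsto(L_1,L_j)$ has Jacobian 1. It turns the
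conditions $s<x+u$, $s>0$ and $u>0$ into $t<L_1$, $t<L_j$ and
$2t<L_1+L_j-x$. Integrating over $t>0$, we find for each $j$ the density
\begin{equation}\label{eq:merge}
  \int_0^\infty x\,\min\Bigl(L_1,\,L_j,\,\frac{L_1+L_j-x}2\Bigr)_{\!+}
  \Vol_{g,n-1}(x,L_{\nset n\setminus\{1,j\}})\,dx .
\end{equation}

In cases (2) and (3), graft $a$ and $b$ on different boundaries, of
perimeters $x$ and $y$. If $B(x,y)$ denotes the square bracket in
\eqref{eq:main}, the distribution is
\[
  \tfrac12\,xy\,B(x,y)\,dx\,dy\,du\,du',
  \qquad\text{with}\quad L_1=x+u+y+u'.
\]
Replacing the variable $u'$ by $L_1$ and integrating over $u$ produces the
factor $(L_1-x-y)_+$. The result is the double integral in \eqref{eq:main}.

In case (4), the lollipop with a loop of length $L_j$ and a stem of length
$u'/2$ has measure $2\,dL_j\,d(u'/2)=dL_j\,du'$, and now $L_1=x+u+L_j+u'$.
Either leaf may belong to the lollipop, which cancels the factor $\frac12$.
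The same integration over $u$ gives, for each $j$,
\begin{equation}\label{eq:lollipop}
  \int_0^\infty x\,(L_1-L_j-x)_+
  \Vol_{g,n-1}(x,L_{\nset n\setminus\{1,j\}})\,dx .
\end{equation}

The sum of \eqref{eq:merge} and \eqref{eq:lollipop} accounts for the two
single integrals in \eqref{eq:main}, because
\begin{multline*}
  \min\Bigl(L_1,\,L_j,\,\frac{L_1+L_j-x}2\Bigr)_{\!+}+(L_1-L_j-x)_+\\
  =\begin{cases}
    f(x,L_1,L_j)&\text{if }x<\abs{L_1-L_j},\\
    \frac12(L_1+L_j-x)_+&\text{if }x\ge\abs{L_1-L_j}.
  \end{cases}
\end{multline*}
The two sides of \eqref{eq:main} are therefore densities of the same
measure, and they agree for almost every $L$. By
Lemma~\ref{lem:continuity} and the two computations below, all the volumes
involved are continuous and bounded on bounded sets. By dominated
convergence both sides of \eqref{eq:main} are continuous, so they agree for
every $L\in\RR_+^n$.

\subsection*{Volume of $\RG_{0,3}(L_1,L_2,L_3)$}

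Here $d=0$, so \eqref{eq:volume} counts metric graphs. The labeled graphs
are one theta graph, three figure-eights and three dumbbells, all with
trivial automorphism group. Let $\{i,j,k\}=\nset3$. The edges of the theta
graph have lengths $(L_i+L_j-L_k)/2$, so it occurs exactly when the three
strict triangle inequalities hold. The figure-eight with outer boundary $k$
has loops of lengths $L_i$ and $L_j$, and occurs when $L_k=L_i+L_j$. The
corresponding dumbbell has in addition a bar of length $(L_k-L_i-L_j)/2$,
and occurs when $L_k>L_i+L_j$. Each $L$ satisfies exactly one of these
seven conditions, so $\Vol_{0,3}=1$.

\subsection*{Volume of $\RG_{1,1}(L)$}

There is one trivalent graph of type $(1,1)$. It has six automorphisms, and
its perimeter is $p=2(\ell_1+\ell_2+\ell_3)$. By Lemma~\ref{lem:density},
$\Omega\wedge dp=\pm2\,d\ell_1\wedge d\ell_2\wedge d\ell_3$, so
$\abs\Omega=d\ell_1\,d\ell_2$ on $P_G(L)$. This cell is the triangle
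$\ell_1,\ell_2>0$, $\ell_1+\ell_2<L/2$, of area $L^2/8$. Hence
$\Vol_{1,1}(L)=L^2/48$, and the proof of Theorem~\ref{thm:main} is
complete. \qed

\end{document}
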